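\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Graded filiform Lie algebras with generators of degrees $1$ and $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B30, 17B65, 17B70, 53D05}

\begin{abstract}
We study graded Lie algebras $\g_1\oplus\g_q\oplus\g_{q+1}\oplus\cdots$ with
one-dimensional components and $[\g_1,\g_i]=\g_{i+1}$ for $i\ge q$, over a field of
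characteristic zero. It is proved that for every $q\ge2$ there are exactly three
infinite-dimensional algebras of this kind, as conjectured by Millionschikov.
For every $q$ we also classify the finite-dimensional (filiform) ones in all
sufficiently large dimensions, extending the known list for $q=2$.
The symplectic algebras of the new list are determined.
\end{abstract}

\maketitle

\section*{Introduction}

Graded filiform Lie algebras are a standard source of nilmanifolds with prescribed
geometric structures, such as symplectic forms \cite{Mi1} and nilsoliton metrics
\cite{Ni}. Their study goes back to M.~Vergne \cite{V}. The main theorem of
D.~Millionschikov's paper \cite{Mi1} classifies the algebras
$\g=\g_1\oplus\g_2\oplus\dots\oplus\g_n$ with $\dim\g_i=1$ and
$[\g_1,\g_i]=\g_{i+1}$ for $2\le i<n$. For $n\ge12$ they form six sequences
$\m_0$, $\m_2$, $\mathcal V_n$, $\m_{0,1}$, $\m_{0,2}$, $\m_{0,3}$ (see also the earlier
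work of Y.~Khakimdjanov \cite{Kh}). Three of these sequences have infinite-dimensional
limits, which agrees with the theorem of A.~Fialowski \cite{F} and of A.~Shalev and
E.~Zelmanov \cite{SZ}.

These algebras are the case $q=2$ of the \emph{algebras of type $q$}
$$\g=\g_1\oplus\g_q\oplus\g_{q+1}\oplus\dots\oplus\g_n,\qquad n\le\infty,$$
in which the second generator has degree $q$. Algebras of all types arise as soon as one
tries to describe the filiform Lie algebras with a non-zero semisimple derivation
\cite[Section 4]{Ni}. Millionschikov \cite{Mi2} treated the case $q=3$, $n=\infty$ and
conjectured that for every $q$ there are only three infinite-dimensional algebras of
type $q$: two solvable ones $\m_0^q$, $\m_q$ and a subalgebra $W^q$ of the Witt algebra.
T.~Barron, D.~Kerner and M.~Tvalavadze \cite{BKT} proved the conjecture for $q=3$ and
reported computer calculations of M.~Vaughan-Lee for $q=3,4$. For general $q$ they showed
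that $\g\cong\m_0^q$ if $[\g_q,\g_{q+1}]=\dots=[\g_{2q},\g_{2q+1}]=0$.
Tvalavadze \cite{T} settled the case of polynomial multiplication. For positive
characteristic see S.~Mattarei and S.~Ugolini \cite{MU}, whose term ``type $q$'' we borrow.
To our knowledge the conjecture has remained open for general $q$, and so has the
finite-dimensional classification.

In the present article we prove the conjecture and extend the classification of
\cite{Mi1}, in large dimensions, to all $q$. The ground field $\K$ is an arbitrary field
of characteristic zero.

The exposition is arranged as follows. Section 1 contains definitions and examples. An
algebra of type $q$ is determined by the sequence $a_j$ given by $[e_q,e_j]=a_je_{q+j}$.
In Section 2 we regard this sequence as one solution of a system of quadratic recurrences
and study all solutions of the system over valued fields. A solution that acquires a pole
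makes the system linear, and this forces $a_j$ to be a rational function of $j$ for large
$j$. In Section 3 we show that the absence of poles leads to the same conclusion, and we
obtain the classification for $n=\infty$ (Theorem \ref{infinite}).

Section 4 is devoted to finite $n\ge N(q)$ (Theorem \ref{main}). Besides the quotients of
the three infinite-dimensional algebras, the list contains $2q-1$ sequences of families
$\m^q_{0,s}$ and, for odd $q$, a one-parameter deformation of $\m_q(n)$ that has no analogue
for $q=2$. The bound $N(q)$ comes from a compactness argument. We give no estimate for it,
and we do not classify the algebras with $n<N(q)$. In Section 5 we find the symplectic
algebras of the list (Theorem \ref{sympl}). The last section deals with the remaining class
$B_q$ of graded filiform Lie algebras.

\section{Lie algebras of type $q$}

Throughout the paper $q\ge2$ is a fixed integer.

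\begin{definition}
Let $q+2\le n\le\infty$. A Lie algebra \emph{of type $q$ and length $n$} is an
$\mathbb N$-graded Lie algebra $\g=\g_1\oplus\bigoplus_{i=q}^n\g_i$ such that these
components are one-dimensional and $[\g_1,\g_i]=\g_{i+1}$ for $q\le i<n$.
\end{definition}

If $n<\infty$, then $\g$ is a filiform Lie algebra of dimension $n-q+2$. Choose a basis
$e_i\in\g_i$ with
$$[e_1,e_i]=e_{i+1}\quad(q\le i<n),\qquad [e_i,e_j]=c_{ij}e_{i+j}\quad(i,j\ge q,\ i+j\le n).$$
We call $i+j$ the \emph{weight} of $c_{ij}$. The Jacobi identity for a skew-symmetric
array $c_{ij}$ is equivalent to
\begin{gather}
c_{ij}=c_{i+1,j}+c_{i,j+1}\qquad(i+j<n),\label{lin}\\
c_{ij}c_{i+j,k}+c_{jk}c_{j+k,i}+c_{ki}c_{k+i,j}=0\qquad(i+j+k\le n).\label{jac}
\end{gather}
Put $a_j=c_{qj}$ and $\lambda_l=c_{l,l+1}$. From \eqref{lin} we get by induction
\begin{gather}
c_{ij}=\sum_{\nu=0}^{i-q}(-1)^\nu\binom{i-q}{\nu}a_{j+\nu},\label{ca}\\
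c_{ij}=\sum_{i\le l\le(i+j-1)/2}(-1)^{l-i}\binom{j-l-1}{l-i}\lambda_l\qquad(i<j).\label{cl}
\end{gather}
Conversely, \eqref{cl} defines a skew-symmetric solution of \eqref{lin} for arbitrary
$\lambda_l$, $q\le l\le(n-1)/2$. These are the well-known formulae for the deformations of
$\m_0$, see \cite{Kh,Mi2}. The case $i=q$ of \eqref{jac} reads
\begin{equation}\label{jacq}
c_{jk}a_{j+k}=a_jc_{j+q,k}+a_kc_{j,k+q}.
\end{equation}

\begin{example}
The algebra $\m_0^q$ has infinite length and all $c_{ij}=0$.
\end{example}

\begin{example}
The algebra $\m_q$ has infinite length, $c_{qj}=1$ for $j>q$, and $c_{ij}=0$ for $i,j>q$.
\end{example}

\begin{example}
The algebra $W^q$ is spanned by the vector fields $E_i=x^{i+1}\frac{d}{dx}$ with $i=1$ or
$i\ge q$. In the basis $e_1=E_1$, $e_i=(i-2)!\,E_i$ it has the constants
\begin{equation}\label{witt}
c_{ij}=(j-i)\frac{(i-2)!\,(j-2)!}{(i+j-2)!}.
\end{equation}
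\end{example}

The quotients of length $n$ of these algebras are denoted by $\m_0^q(n)$, $\m_q(n)$, $W^q(n)$.

\begin{proposition}\label{iso}
Two algebras of type $q$ and length $n$ are isomorphic, as graded or as abstract Lie
algebras, if and only if their arrays $(c_{ij})$ differ by a non-zero factor.
\end{proposition}

\begin{proof}
Replacing $e_1,e_q$ by $\mu e_1,\nu e_q$ multiplies all $c_{ij}$ by $\nu\mu^{-q}$. This
settles the graded case. Let $F^i$ be the span of all $e_j$ with $j\ge i$. The ideals of the
descending central sequence are $C^k\g=F^{q+k-1}$ for $k\ge2$, and
$F^q=\{x:[x,C^2\g]\subset C^4\g\}$. Hence every isomorphism preserves the filtration $F$ and
induces a graded isomorphism.
\end{proof}

The \emph{first weight} of a non-zero skew-symmetric solution of \eqref{lin} is the least
weight of a non-zero $c_{ij}$.

\begin{lemma}\label{first}
The first weight $w$ is odd. For $0\le r\le n-w$ the function
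$f_r(i)=(-1)^ic_{i,w+r-i}$ is given by a polynomial in $i$ of degree exactly $r$.
\end{lemma}

\begin{proof}
By \eqref{lin}, $f_r(i)-f_r(i+1)=f_{r-1}(i)$, where $f_{-1}=0$. So $f_0$ is a non-zero
constant and $f_r$ has degree $r$. If $w$ were even, we would have $f_0(w/2)=0$.
\end{proof}

We call the constants of an algebra with first weight $2k+1$ \emph{normalized} if $\lambda_k=1$.

\section{Admissible sequences and their poles}

In this section and the next one $\g$ has type $q$ and infinite length. Our aim is to show
that its constants are proportional to those of $\m_0^q$, $\m_q$ or $W^q$. The constants
generate a countable field, which embeds in $\C$. We may therefore assume that $\K=\C$.

For a sequence $\alpha=(\alpha_j)$ in a commutative $\C$-algebra, indexed by $\mathbb Z$ or
by a half-line in $\mathbb Z$, and for $m\le n$, put
$$D_\alpha(m,n)=\sum_{k=m}^n(-1)^{k-m}\binom{n-m}{k-m}\alpha_k .$$

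\begin{definition}
The sequence $\alpha$ is \emph{admissible} if for all $n\ge m+q$
\begin{equation}\label{R}
\alpha_nD_\alpha(m,n-q)-\alpha_mD_\alpha(m+q,n)=a_{n-m}D_\alpha(m,n).
\end{equation}
\end{definition}

A shift of an admissible sequence is admissible. The sequence $(a_j)_{j\ge q}$ itself is
admissible. Indeed, $D_a(m,n)=c_{q+n-m,m}$ by \eqref{ca}, so that \eqref{R} is the identity
\eqref{jacq} with $j=n-m$, $k=m$.

\begin{remark}
Equations \eqref{R} hold in every $\g$-module with a basis $v_j$ such that $e_1v_j=v_{j+1}$
and $e_qv_j=\alpha_jv_{j+q}$. These are point modules in the sense of M.~Artin, J.~Tate and
M.~Van den Bergh \cite{ATV}. For the Witt algebra, families of such modules were used by
S.~Sierra and C.~Walton \cite{SW}. We need no results from these papers.
\end{remark}

For a field $\F\supset\C$ let $\cS(\F)$ be the ring of \emph{germs} of sequences $h(t)\in\F$:
two sequences are identified if they agree for all large integers $t$. This ring is reduced,
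contains the field $\F(t)$, and has the automorphism $(\sigma h)(t)=h(t+1)$. We write
$a\in\cS(\C)$ for the germ $a(t)=a_t$. Germs from $\cS(\C)$ that are linearly dependent over
$\F(t)$ are already dependent over $\C(t)$: clear the denominators and apply a suitable
$\C$-linear map $\F\to\C$ to the coefficients.

We shall use the usual compactness principle, proved by taking an ultraproduct. If each
finite part of a system of polynomial equations and inequations over $\C$ can be solved in
some field containing $\C$, then so can the whole system.

A \emph{valued field} will mean a field containing $\C$ with a Krull valuation $|\cdot|$, of
any rank, written multiplicatively and trivial on $\C$. Its residue field contains $\C$.

\begin{lemma}\label{poles}
Let $(\alpha_j)_{j\ge0}$ be an admissible sequence in a valued field and let
$\Gamma=\max(1,|\alpha_0|,\dots,|\alpha_{q-1}|)$. Suppose that $|\alpha_l|>\Gamma$ for some
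$l$. Take the least such $l$ and put $M=\max(|\alpha_l|,\dots,|\alpha_{l+q-1}|)$. Then
$$|\alpha_n|<M\quad\text{for } n\ge l+q,\qquad |\alpha_n|\le\Gamma\quad\text{for } n\ge l+2q-1.$$
In particular, every admissible sequence $(\alpha_j)_{j\ge0}$ in a valued field is bounded.
\end{lemma}

\begin{proof}
We use induction on $n\ge l+q$. Put $n'=n-q$, $l'=\min(n',l+q-1)$ and
$M'=\max_{l\le k\le l'}|\alpha_k|$, so that $M'>\Gamma$. All other terms $\alpha_k$ with
$k\le n'$ satisfy $|\alpha_k|<M'$. This is clear for $k<l$. If $l'<k\le n'$, then $M'=M$ and
the induction hypothesis applies.

Choose $\theta$ with $|\theta|=M'$ and let $\beta_k$ be the residue of $\alpha_k/\theta$.
For $0\le m<q$ the residue of $D_\alpha(m,n')/\theta$ equals
$$(-1)^m\frac{(n'-m)!}{(l'-m)!}\sum_{k=l}^{l'}\frac{(-1)^k\beta_k}{(n'-k)!}\cdot\frac{(l'-m)!}{(k-m)!}.$$
The quotient $(l'-m)!/(k-m)!$ is a polynomial in $m$ of degree $l'-k\le q-1$. Hence the sum
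is a non-zero polynomial in $m$ of degree at most $q-1$, and $|D_\alpha(m,n')|=M'$ for some
$m\in\{0,\dots,q-1\}$. For this $m$ equation \eqref{R} gives
$$|\alpha_n|M'\le\Gamma\max(M,|\alpha_n|).$$
Since $M'>\Gamma$, we obtain $|\alpha_n|<M$, and then $|\alpha_n|\le\Gamma M/M'$. It remains
to note that $M'=M$ for $n\ge l+2q-1$.
\end{proof}

The degree of a rational function is the larger of the degrees of its numerator and
denominator in lowest terms. The next lemma is proved by the standard argument from the theory
of rational summation \cite{A}.

\begin{lemma}\label{summation}
Let $\F$ be algebraically closed and let $h\in\cS(\F)$. Suppose that $\sigma^ih=u_ih+w_i$ for
all $i\ge1$, where $u_i,w_i\in\F(t)$ have bounded degrees and $u_i(\infty)=1$. Then $h\in\F(t)$.
\end{lemma}

\begin{proof}
Otherwise $1$ and $h$ are independent over $\F(t)$, and so
$u_i=\prod_{\nu<i}\sigma^\nu u_1$. If the orders of $u_1$ at the points of a coset
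$z+\mathbb Z$ had a non-zero sum, then $u_i$ would have a zero or a pole at $i-O(1)$ points of
this coset. Hence all these sums vanish. Since $u_1(\infty)=1$, it follows that
$u_1=\sigma r/r$ with $r\in\F(t)$.

Replace $h$ by $h/r$. The degrees remain bounded, and now $u_i=1$ and
$w_i=\sum_{\nu<i}\sigma^\nu w_1$. By the same argument, the coefficients of the partial
fractions of $w_1$ of each given order have zero sum over each coset. A polynomial is always a
difference, so $w_1=\sigma s-s$ with $s\in\F(t)$. Then $h-s$ is a constant germ, a contradiction.
\end{proof}

\begin{proposition}\label{nopoles}
Suppose that $a\notin\C(t)$. Then there is $N$ with the following property. If
$(\alpha_j)_{j\ge0}$ is an admissible sequence in a valued field and $|\alpha_j|\le1$ for
$j<N$, then $|\alpha_j|\le1$ for all $j$.
\end{proposition}

\begin{proof}
Suppose there is a counterexample for each $N\ge q$. Apply Lemma \ref{poles} to it, with
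$\Gamma=1$ and $l\ge N$, and shift the indices so that $l$ becomes $0$. Choose $\theta$ with
$|\theta|=M$. The residues $\beta_k$ of $\alpha_k/\theta$ vanish outside $0\le k<q$ and are
not all zero. The terms $\alpha_j$ with $-N\le j<0$ or $j\ge2q-1$ have residues $\gamma_j$.
Dividing \eqref{R} by $\theta$ and passing to residues, we get
\begin{equation}\label{Rlin}
\gamma_nD_\beta(m,n-q)-\gamma_mD_\beta(m+q,n)=a_{n-m}D_\beta(m,n)
\end{equation}
for $-N\le m<0$ and $n\ge2q-1$. By compactness there are $\beta\ne0$, supported in $[0,q-1]$,
and $\gamma$ in an algebraically closed field $\F\supset\C$ that satisfy \eqref{Rlin} for all
$m<0$ and $n\ge2q-1$.

For $m\le0$ and large $n$ we have $D_\beta(m,n)=p_m(n)$, where
$$p_m(t)=\sum_{k=0}^{q-1}(-1)^{k-m}\binom{t-m}{k-m}\beta_k=(t+1)(t+2)\cdots(t-m)\,P_m(t)$$
and $P_m$ is a non-zero polynomial of degree at most $q-1$. Thus for $m\le-q$ equation
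\eqref{Rlin} becomes the following identity in $\cS(\F)$, where $\gamma(t)=\gamma_t$:
$$\sigma^{-m}a=\frac{p_m(t-q)}{p_m(t)}\,\gamma-\gamma_m\frac{p_{m+q}(t)}{p_m(t)} .$$
Both fractions have degree at most $2q-1$, and the first one equals $1$ at infinity. Use the
identity with $m=-q$ to eliminate the germ $\gamma$ from the others. We see that
$h=\sigma^qa$ satisfies the hypotheses of Lemma \ref{summation}. Hence $a\in\F(t)$, and so
$a\in\C(t)$, a contradiction.
\end{proof}

\begin{proposition}\label{determ}
Suppose that the germs $1,a,\sigma a,\sigma^2a,\dots$ are linearly independent over $\C(t)$.
Then there is $N$ such that any two admissible sequences $(\alpha_j)_{j\ge0}$,
$(\alpha'_j)_{j\ge0}$ in a field coincide as soon as they agree for $j<N$.
\end{proposition}

\begin{proof}
Suppose not. Shift the counterexamples so that they first differ at the index $0$, and apply
compactness. We obtain admissible sequences $\alpha,\alpha'$ in a field $\F$, indexed by
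$\mathbb Z$, such that $\delta=\alpha-\alpha'$ satisfies $\delta_j=0$ for $j<0$ and
$\delta_0\ne0$. Subtracting their equations \eqref{R}, we find for $m<0$
$$\delta_nD_{\alpha'}(m,n-q)+\alpha_nD_\delta(m,n-q)-\alpha_mD_\delta(m+q,n)=a_{n-m}D_\delta(m,n).$$
Fix $n$, put $m=-t$, and introduce the germs
$$x(t)=\alpha_{-t},\qquad E_n(t)=(-1)^tD_{\alpha'}(-t,n-q),\qquad p_n(t)=(-1)^tD_\delta(-t,n).$$
Here $p_n=0$ for $n<0$, while for $n\ge0$ the germ
$p_n=\sum_{k=0}^n(-1)^k\binom{n+t}{n-k}\delta_k$ is a polynomial of degree exactly $n$.
In the $\F(t)$-vector space $\cS(\F)/\F(t)$, on which $\sigma$ acts, we therefore have
\begin{equation}\label{En}
p_n\,\sigma^na=\delta_nE_n-(-1)^qp_n(t-q)\,x\qquad(n\ge0).
\end{equation}
Pascal's rule $D(m,n)=D(m,n-1)-D(m+1,n)$ gives $E_{n-1}=E_n-\sigma^{-1}E_n$.

Let $V$ be the subspace of $\cS(\F)/\F(t)$ spanned by $x$ and $\sigma^{-1}x$, and let $n\ge1$.
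If $\delta_n=0$, then $\sigma^na\in V$ by \eqref{En}. If $\delta_n\delta_{n-1}\ne0$, express
$E_n$ and $E_{n-1}$ from \eqref{En} and substitute in $E_{n-1}=E_n-\sigma^{-1}E_n$. This shows
that $\sigma^na+r_n\sigma^{n-1}a\in V$ for some $r_n\in\F(t)$. Of any two consecutive values
of $n$, at least one falls under one of these two cases. The classes of the $\sigma^ja$ are
independent over $\F(t)$, so $V$ is infinite-dimensional. But $\dim V\le2$.
\end{proof}

\section{Infinite-dimensional algebras of type $q$}

\begin{proposition}\label{dichotomy}
Either $a\in\C(t)$, or the germs $\sigma^ja$, $j\ge0$, span a finite-dimensional space over $\C$.
\end{proposition}

\begin{proof}
Suppose that $a\notin\C(t)$. Let $R\subset\cS(\C)$ be the $\C$-algebra generated by all
$\sigma^ja$, $j\ge0$, and let $R_N$ be the subalgebra generated by those with $j<N$. Every
homomorphism of $\C$-algebras from $R$ to a field takes $(\sigma^ja)_{j\ge0}$ to an admissible
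sequence. Choose $N$ as in Proposition \ref{nopoles}, and also as in Proposition \ref{determ}
if the hypothesis of the latter holds.

1) \emph{The ring $R$ is integral over $R_N$.} This is the valuative criterion of integrality.
In detail, suppose that $y\in R$ is not integral. Then $1/y$ lies in a maximal ideal
$\mathfrak n$ of the subring $R_N[1/y]$ of $R[1/y]$. A minimal prime contained in
$\mathfrak n$ is the contraction of a prime of $R[1/y]$. The residue field of this prime has a
valuation such that $|\cdot|\le1$ on $R_N[1/y]$ and $|\cdot|<1$ on $\mathfrak n$. Then
$|y|>1$, whereas Proposition \ref{nopoles} gives $|\cdot|\le1$ on $R$.

2) \emph{The ring $R$ embeds in a finite product of finitely generated field extensions of $\C$.}
Assume first that $1,a,\sigma a,\dots$ are dependent over $\C(t)$. Then they span a
finite-dimensional space over $\C(t)$. So $R$ lies in a reduced finitely generated
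$\C(t)$-algebra, and the claim follows.

Otherwise Proposition \ref{determ} shows that a homomorphism from $R_N$ to a field has at most
one extension to $R$. Let $\mathfrak p$ be a prime of $R$ over a prime $\mathfrak q$ of $R_N$.
By 1), $R/\mathfrak p$ embeds over $R_N/\mathfrak q$ in an algebraic closure of the fraction
field of $R_N/\mathfrak q$. Uniqueness of the extension implies that $\mathfrak p$ is the only
prime over $\mathfrak q$. As the characteristic is zero, it also implies that $R/\mathfrak p$
and $R_N/\mathfrak q$ have the same fraction field. By the going-up theorem every prime of $R$
contains one of the finitely many primes lying over the minimal primes of $R_N$. Since $R$ is
reduced, the claim follows again.

3) Let $\F$ be one of the fields in 2), and let $\alpha_j\in\F$ be the image of $\sigma^ja$.
It suffices to show that the $\alpha_j$ span a finite-dimensional space over $\C$. By 1) they
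lie in the integral closure $B$ of $\C[\alpha_0,\dots,\alpha_{N-1}]$ in $\F$, which is a
finitely generated normal domain. Embed $\operatorname{Spec}B$ as an open subset in a normal
projective variety $X$. Its complement contains finitely many prime divisors. By Lemma
\ref{poles} the orders of the poles of the $\alpha_j$ along each of them are bounded. Thus all
$\alpha_j$ belong to one finite-dimensional space $H^0(X,\mathcal O(D))$.
\end{proof}

Define a linear functional $\varphi$ on $\C[x]$ by $\varphi(x^r)=a_{q+r}$. Formula \eqref{ca}
and skew-symmetry take the form
\begin{equation}\label{phi}
c_{ij}=\varphi\bigl((1-x)^{i-q}x^{j-q}\bigr),\qquad \varphi(f(1-x))=-\varphi(f(x)).
\end{equation}

\begin{lemma}\label{recurrent}
If the germs $\sigma^ja$, $j\ge0$, span a finite-dimensional space over $\C$, then $a\in\C[t]$.
\end{lemma}

\begin{proof}
The functional $\varphi$ vanishes on a non-zero ideal. So it is a distribution with finite
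support $\Sigma\subset\C$, that is, a finite linear combination of evaluations of derivatives.
By \eqref{phi}, $\Sigma=1-\Sigma$. It suffices to prove that the set
$\Sigma^*=\Sigma\setminus\{0,1\}$ is empty.

Consider the following distribution with finite support in $\C^3$:
$$J(f)=(\varphi_x\otimes\varphi_y)\Bigl((1-y)^qf\bigl((1-y)(1-x),\,(1-y)x,\,y\bigr)\Bigr),
\qquad f\in\C[X,Y,Z].$$
By \eqref{phi}, $J(X^{i-q}Y^{j-q}Z^{k-q})=c_{ij}c_{i+j,k}$. So \eqref{jac} says that the sum of
$J$ and its two images under cyclic permutations of the coordinates is zero. The substitution
in $J$ maps $\{y\ne1\}$ isomorphically onto $\{X+Y+Z=1,\ Z\ne1\}$, and it maps $\{y=1\}$ to
the point $(0,0,1)$. Hence the points of the support of $J$ with $XYZ\ne0$ are exactly
$$(\lambda\mu,\ \lambda(1-\mu),\ 1-\lambda),\qquad\lambda,\mu\in\Sigma^*.$$
This set is invariant under the exchange of $X$ and $Y$. Each of its points must belong to one
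of its two cyclic images. Therefore, for all $\lambda,\mu\in\Sigma^*$ and $\nu=1+\lambda(\mu-1)$,
\begin{equation}\label{alt}
\lambda\mu\in\Sigma^*\qquad\text{or}\qquad\text{both }\nu\text{ and }\lambda\mu/\nu\text{ lie in }\Sigma^* .
\end{equation}

Suppose that $\Sigma^*$ is not contained in the unit circle. Let $\rho$ be the largest modulus
of its points if this exceeds $1$, and the smallest modulus otherwise; then $\rho\ne1$. If
$\lambda,\mu\in\Sigma^*$ have modulus $\rho$, then $\lambda\mu\notin\Sigma^*$, and \eqref{alt}
forces $\nu\in\Sigma^*$ and $|\nu|=\rho$. Iterating, we find infinitely many points
$1+\lambda^i(\mu-1)$ in $\Sigma^*$, which is impossible.

Thus $|\lambda|=|1-\lambda|=1$ for all $\lambda\in\Sigma^*$. If $\Sigma^*$ is not empty, it
equals $\{\zeta,\bar\zeta\}$, where $\zeta=e^{\pi i/3}$. For $\lambda=\mu=\zeta$ we get
$\lambda\mu\notin\Sigma^*$ and $\nu=0$, contrary to \eqref{alt}.
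\end{proof}

\begin{proposition}\label{rational}
If $a\in\C(t)$, then $\g$ is isomorphic to $\m_0^q$, $\m_q$ or $W^q$.
\end{proposition}

\begin{proof}
Let $a_j=f(j)$ for large $j$, where $f\in\C(t)$. Suppose first that $f$ is a constant $C$.
The functional $g\mapsto\varphi(g)-C(g(1)-g(0))$ vanishes on some ideal $(x^N)$. By the
symmetry \eqref{phi} it also vanishes on $((1-x)^N)$, so it is zero. We obtain $\m_0^q$ if
$C=0$, and $\m_q$ otherwise.

Now let $f$ be non-constant and put $f_r=(1-\sigma)^rf$. Equation \eqref{R} for the sequence
$a$, with $m=t$ large and $n=t+q+r$, gives an identity of rational functions for each $r\ge1$:
\begin{equation}\label{Rf}
\bigl(f(t+q+r)-f(t)\bigr)f_r(t)-f(t)\bigl(f_r(t+q)-f_r(t)\bigr)=a_{q+r}f_{q+r}(t).
\end{equation}
Let $f=Ct^s+O(t^{s-1})$ at infinity, with $C\ne0$. Then $f_r=C_rt^{s-r}+O(t^{s-r-1})$, where
$C_r=(-1)^rs(s-1)\cdots(s-r+1)C$. Comparing the expansions of the two sides of \eqref{Rf}, we get
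\begin{equation}\label{lead}
r(s+q)CC_r\,t^{2s-r-1}+O(t^{2s-r-2})=a_{q+r}\bigl(C_{q+r}t^{s-q-r}+O(t^{s-q-r-1})\bigr).
\end{equation}

If $s>0$, this fails for $r=1$, because $C_1\ne0$ and $2s-2>s-q-1$.

If $s=0$, write $f=C+C't^{s'}+O(t^{s'-1})$ with $s'<0$ and $C'\ne0$. For $r=1$ the left side
of \eqref{Rf} has a non-zero leading term of order $t^{s'-2}$. The right side is
$O(t^{s'-q-1})$, which is impossible for $q\ge2$.

Hence $s<0$ and all $C_r$ are non-zero. For large $r$ we have $a_{q+r}\ne0$, so \eqref{lead}
gives $s-q-r\le2s-r-1$, that is, $s\ge1-q$. Then $s+q\ne0$, so the two exponents are equal and
$s=1-q$. Thus $C_r=C\,(q+r-2)!/(q-2)!$, and \eqref{lead} yields for every $r\ge1$
$$a_{q+r}=\frac{rCC_r}{C_{q+r}}=C\,\frac{r\,(q+r-2)!}{(2q+r-2)!}.$$
Up to a common factor these are the constants $c_{q,q+r}$ in \eqref{witt}. By \eqref{ca} and
Proposition \ref{iso}, $\g\cong W^q$.
\end{proof}

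Proposition \ref{dichotomy} and Lemma \ref{recurrent} show that $a\in\C(t)$ in all cases. The
three algebras of Proposition \ref{rational} have non-proportional constants, so we have proved
the conjecture of \cite{Mi2}.

\begin{theorem}\label{infinite}
Let $q\ge2$ and let $\K$ be a field of characteristic zero. Every infinite-dimensional Lie
algebra of type $q$ over $\K$ is isomorphic, as a graded Lie algebra, to exactly one of
$$\m_0^q,\qquad\m_q,\qquad W^q.$$
\end{theorem}

\begin{remark}
In \cite{BKT} the conjecture is stated for graded Lie algebras of maximal class with two
generators $x,y$ of degrees $1$ and $q$. By Vergne's theorem \cite{V}, such an algebra has
$\mathrm{gr}_C\,\g\cong\m_0$. So exactly one line in $\g/C^2\g$ acts trivially on all
$C^i\g/C^{i+1}\g$, $i\ge2$, and this line is homogeneous. If it is spanned by $y$, then $\g$
has type $q$. Otherwise $\g$ has the basis $y$, $(\operatorname{ad}y)^ix$, $i\ge0$, and the
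elements $(\operatorname{ad}y)^ix$ commute for reasons of degree. This is $\m_0$ with the roles
of the generators exchanged, a case ruled out in the theorem of \cite{BKT} quoted above by the
assumption $\g_{q+2}\ne0$.
\end{remark}

\section{Filiform algebras of type $q$ and their central extensions}

From now on $\K$ is again arbitrary of characteristic zero, and the length $n$ is finite.
We begin with algebras whose first weight is large. They are iterated central extensions of
$\m_0^q(2k)$. Such extensions were studied in \cite{Mi1} for $q=2$ and in \cite{BKT} for
general $q$, and we keep the notation of these papers. Proposition \ref{late} below is a
finite-dimensional form of the theorem of \cite{BKT} quoted in the Introduction. Polynomial
conditions close to the following one appear in \cite{MU}; the Wronskian argument is the
classical one for Pad\'e approximants of $(1-u)^\nu$.

\begin{lemma}\label{pade}
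Let $(c_{ij})_{i+j\le n}$ be a skew-symmetric solution of \eqref{lin} with first weight $w$.
Suppose that $b\ge0$ and that $a_j=0$ for $w-q+b<j\le n-q$. Then $n-w\le2b$.
\end{lemma}

\begin{proof}
Put $2h=w-2q+1$, $r=n-w$ and $y=u^2/(1-u)$. By \eqref{cl},
$$\Phi(u):=\sum_{j=q}^{n-q}a_ju^{j-q+1}\equiv\sum_l(-1)^{l-q}\lambda_l\,y^{l-q+1}\pmod{u^{2h+r+1}}.$$
By hypothesis $\Phi=u^{2h}p(u)$, where $p\ne0$ and $\deg p\le b$. The substitution
$u\mapsto u/(u-1)$ preserves $y$, so it preserves $\Phi$ modulo $u^{2h+r+1}$. This means that
$$g:=(1-u)^{2h+b}p(u)\ \equiv\ p^*:=(1-u)^bp\Bigl(\frac u{u-1}\Bigr)\pmod{u^{r+1}}.$$
Here $p^*$ is a non-zero polynomial of degree at most $b$, and $\deg g>b$. So the Wronskian
$g'p^*-g(p^*)'$ is non-zero. It is divisible by $u^r$, and it is the product of
$(1-u)^{2h+b-1}$ and a polynomial of degree at most $2b$. Hence $r\le2b$.
\end{proof}

Let $n=2k+s$ with $k\ge q$ and $1\le s\le2q-1$. Put $\lambda_l=0$ for $l<k$ and $\lambda_k=1$.
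On the remaining unknowns $\lambda_l$, $k<l\le(n-1)/2$, impose the $\max(0,s-q)$ linear
equations $a_j=0$, $2k<j\le n-q$. Explicitly, they are
\begin{equation}\label{system}
\sum_{k\le l\le(q+j-1)/2}(-1)^l\binom{j-l-1}{l-q}\lambda_l=0,\qquad 2k<j\le n-q.
\end{equation}
The number of unknowns exceeds the number of equations by
\begin{equation}\label{d}
d=\min\Bigl(\Bigl\lfloor\frac{s-1}2\Bigr\rfloor,\ q-1-\Bigl\lfloor\frac s2\Bigr\rfloor\Bigr)\ge0.
\end{equation}

\begin{proposition}\label{family}
For arbitrary $\lambda_{k+1},\dots,\lambda_{k+d}\in\K$ the system \eqref{system} determines the
other unknowns uniquely. Formula \eqref{cl} then defines a Lie algebra of type $q$ and length $n$.
\end{proposition}

\begin{proof}
If $s\le q$ there are no equations. Let $s>q$, so that $d=q-1-\lfloor s/2\rfloor$. We must show
that \eqref{system} has no non-zero solution with $\lambda_k=\dots=\lambda_{k+d}=0$. Such a
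solution would have first weight $w=2(k+r)+1$ with $r>d$. Since $a_{w-q}\ne0$, we have
$w-q\le2k$, that is, $b=q-1-2r\ge0$. Lemma \ref{pade} gives $s-1-2r\le2b$, that is,
$2r\le2q-1-s$. Hence $r\le d$, a contradiction.

It remains to check \eqref{jac}. If $c_{ij}\ne0$, then $i+j>2k$. By \eqref{ca}, every
$c_{m,i+j}$ is then a combination of the $a_\nu$ with $2k<\nu\le n-q$, and so it vanishes.
Thus each term in \eqref{jac} is zero.
\end{proof}

We denote this algebra by $\m^q_{0,s}(2k+s;\lambda_{k+1},\dots,\lambda_{k+d})$.

\begin{proposition}\label{late}
Let $\g$ have type $q$, length $n=2k+s$ and first weight $w=2k+1>4q$. Then $s\le2q-1$ and $\g$
is isomorphic to one of the algebras $\m^q_{0,s}(n;\lambda_{k+1},\dots,\lambda_{k+d})$.
\end{proposition}

\begin{proof}
Let $0\le r<q$ and $w+r\le n-q$. There are $w-2q-r-1>r$ pairs $(i,j)$ with $i+j=w+r$ and
$i,j<w-q$. By Lemma \ref{first} one of them has $c_{ij}\ne0$. Since $a_i=a_j=0$, equation
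\eqref{jacq} gives $a_{w+r}=0$.

If $n\ge w+2q-1$, this contradicts Lemma \ref{pade}, applied with $b=q-1$ to the quotient of
length $w+2q-1$. Hence $s\le2q-1$. Then $n-q<w+q$, so all $a_j$ with $w\le j\le n-q$ vanish.
After normalization this is the system \eqref{system}.
\end{proof}

Next we study the extensions of the quotients of $\m_q$ and $W^q$. For odd $v\le n+q$ consider
the following condition on an algebra of length $n$, where the indices are at least $q$:
\begin{equation}\tag{$C_v$}
(-1)^kc_{ij}+(-1)^ic_{jk}+(-1)^jc_{ki}=0\qquad\text{whenever } i+j+k=v.
\end{equation}
It involves only constants of weight at most $v-q$.

\begin{lemma}\label{Cv}
There is $v_0=v_0(q)>3q+2$ such that for all odd $v\ge v_0$:

1) $\m_q$ satisfies $(C_v)$ if and only if $q$ is odd;

2) $W^q$ does not satisfy $(C_v)$;

3) an algebra whose first weight $w$ satisfies $q\le v-w\le3q$ does not satisfy $(C_v)$.
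\end{lemma}

\begin{proof}
1) Only the triples $(q,j,k)$ with $j,k>q$ and their permutations matter. For them the sum
equals $(-1)^k-(-1)^j$, where $j+k=v-q$.

2) Take $(i,j,k)=(q,q+1,v-2q-1)$. By \eqref{witt}, $c_{ij}$ is a fixed non-zero rational
number, while the rational numbers $c_{jk}$ and $c_{ki}$ tend to zero as $v\to\infty$.

3) Take $(i,j,k)=(\frac{w-1}2,\frac{w+1}2,v-w)$. Then $c_{ij}\ne0$, and for large $v$ the
other two constants have weight less than $w$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\g$ have type $q$ and length $n\ge v_0$. Suppose that its constants of weight at most
$v_0$ are equal to those of $\m_q$ or to those of $W^q$. Then $\g$ is $\m_q(n)$, or $W^q(n)$,
or else $q$ and $n$ are odd and $\g$ is given by \eqref{cl} with
\begin{equation}\label{eps}
\lambda_q=1,\qquad\lambda_{(n-1)/2}=\varepsilon\ne0,\qquad\lambda_l=0\ \text{ for all other } l.
\end{equation}
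Conversely, for odd $q$ and odd $n\ge v_0$, \eqref{eps} defines a Lie algebra $\m_q(n;\varepsilon)$.
\end{proposition}

\begin{proof}
Let $c^0_{ij}$ be the constants of $\m_q$ or $W^q$ respectively, and suppose that $c\ne c^0$.
The difference $c-c^0$ solves \eqref{lin}. Let $v>v_0$ be its first weight. By Lemma
\ref{first}, $v$ is odd and $c_{ij}-c^0_{ij}=\kappa(-1)^i$ for $i+j=v$, where $\kappa\ne0$.
Subtract the equations \eqref{jac} with $i+j+k=v$ for $c$ and for $c^0$. We see that $c$
satisfies these equations if and only if $c^0$ satisfies $(C_v)$. Together with Lemma \ref{Cv}
this proves the converse statement. It also shows that $c^0$ belongs to $\m_q$ and that $q$ is
odd, so $q\ge3$.

It remains to exclude $n>v$. In that case apply \eqref{jacq} with $j=q+1$ and $k=v-2q$. The
constants $c_{jk}$, $a_j$, $a_k$ have weights less than $v$, so they equal $0$, $1$, $1$. Hence
$c_{j+q,k}+c_{j,k+q}=0$. The corresponding constants $c^0$ vanish, and $q$ is odd. So the
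function $f(i)=(-1)^i(c-c^0)_{i,v+1-i}$ satisfies $f(j+q)=f(j)$. But $f$ has degree exactly
one by Lemma \ref{first}, a contradiction.
\end{proof}

\begin{proposition}\label{compact}
There is $N$, depending only on $q$, with the following property. If an algebra of type $q$ has
length $n\ge N$ and first weight less than $4q$, then its normalized constants of weight at
most $v_0$ are those of $\m_q$ or those of $W^q$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples, over fields of characteristic zero, with the
same first weight and with lengths tending to infinity. Their normalized constants define an
algebra of type $q$ and infinite length over a non-principal ultraproduct of these fields. Its
constants are normalized, and by Theorem \ref{infinite} they are the normalized constants of
$\m_q$ or $W^q$, which are rational numbers. There are only finitely many constants of weight
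at most $v_0$. So infinitely many members of the sequence have these same constants, a
contradiction.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
For every $q\ge2$ there is $N(q)$ with the following property. Over any field of characteristic
zero, every Lie algebra of type $q$ and finite length $n\ge N(q)$ is isomorphic to exactly one
algebra of the table below. Each algebra has the basis $e_1,e_q,\dots,e_n$, the relations
$[e_1,e_i]=e_{i+1}$ for $q\le i<n$, and the relations $[e_i,e_j]=c_{ij}e_{i+j}$ for
$q\le i<j$, $i+j\le n$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
algebra & conditions & constants $c_{ij}$\\
\hline
$\m_0^q(n)$ & & $0$\\
\hline
$\m_q(n)$ & & $1$ if $i=q$, and $0$ otherwise\\
\hline
$W^q(n)$ & & $(j-i)\,(i-2)!\,(j-2)!/(i+j-2)!$\\
\hline
$\m_q(n;\varepsilon)$ &
\begin{tabular}{c}$q$ odd, $n=2k+1$,\\ $\varepsilon\in\K\setminus\{0\}$\end{tabular} &
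\begin{tabular}{c}those of $\m_q(n)$,\\ plus $(-1)^{k-i}\varepsilon$ if $i+j=n$\end{tabular}\\
\hline
$\m^q_{0,s}(n;\lambda_{k+1},\dots,\lambda_{k+d})$ &
\begin{tabular}{c}$n=2k+s$,\\ $1\le s\le2q-1$,\\ $d$ as in \eqref{d}\end{tabular} &
\begin{tabular}{c}\eqref{cl} with $\lambda_l=0$ for $l<k$, $\lambda_k=1$,\\
$\lambda_{k+1},\dots,\lambda_{k+d}\in\K$ arbitrary,\\
the other $\lambda_l$ found from \eqref{system}\end{tabular}\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The entries of the table are Lie algebras by Propositions \ref{family} and \ref{rigid}. Let
$\g\not\cong\m_0^q(n)$. If the first weight of $\g$ exceeds $4q$, apply Proposition
\ref{late}. Otherwise it is less than $4q$, being odd, and we apply Propositions \ref{compact}
and \ref{rigid}. For large $n$ different entries have different normalized sequences
$(\lambda_l)$. By Proposition \ref{iso} they are not isomorphic.
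\end{proof}

\begin{example}
For $q=2$ we have $s\in\{1,2,3\}$ and $d=0$, and we recover the six sequences of \cite{Mi1},
where it is shown that one can take $N(2)=12$. For $q=3$ and large even $n$ there are five
algebras: $\m_0^3(n)$, $\m_3(n)$, $W^3(n)$, $\m^3_{0,2}(n)$, $\m^3_{0,4}(n)$. For $q=3$ and
large odd $n$ there are five algebras $\m_0^3(n)$, $\m_3(n)$, $W^3(n)$, $\m^3_{0,1}(n)$,
$\m^3_{0,5}(n)$ and two one-parameter families $\m_3(n;\varepsilon)$, $\m^3_{0,3}(n;\lambda)$.
\end{example}

\section{Symplectic structures on algebras of type $q$}

A symplectic form on a Lie algebra is a non-degenerate closed $2$-form. The symplectic algebras
of type $2$ were found in \cite{Mi1}. The criterion below adapts the weight argument used there.

Let $\g$ have type $q$ and length $n$, and let $v\in\{n+q-1,\,n+q\}$ be odd. Define a $2$-form
$\psi_v$ by $\psi_v(e_i,e_j)=(-1)^i$ for $i,j\ge q$ with $i+j=v$, all other values on basis
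vectors being zero. Its differential vanishes on the triples containing $e_1$. On the other
triples the cocycle condition is $(C_v)$. So $\psi_v$ is closed if and only if $\g$ satisfies $(C_v)$.

\begin{lemma}\label{criterion}
Let $q\ge3$ and let $\dim\g=n-q+2$ be even. Then $\g$ is symplectic if and only if it
satisfies $(C_{n+q-1})$ and is a quotient of an algebra of type $q$ and length $n+1$.
\end{lemma}

\begin{proof}
Let $\omega$ be a closed $2$-form. Its homogeneous components are closed too. For $i,j\ge q$
with $i+j>n$ we have
$$\omega(e_{i+1},e_j)+\omega(e_i,e_{j+1})=0,\qquad\text{where } e_{n+1}=0.$$
So for each $v\ge n+2$ the values $\omega(e_i,e_j)$ with $i+j=v$ alternate in sign. They vanish
for $v>n+q$, as one sees by taking $j=n$. They vanish for $v=n+q$, because this number is even.
The component of weight $n+q-1\ge n+2$ is $\kappa\psi_{n+q-1}$ for some $\kappa\in\K$.

Thus the matrix of $\omega$ in the basis $e_1,e_q,\dots,e_n$ is triangular with respect to the
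antidiagonal, and the antidiagonal entries are $\pm\omega(e_1,e_n)$ and $\pm\kappa$. Hence $\g$
is symplectic if and only if $\psi_{n+q-1}$ is closed and there is a cocycle $\eta$ of weight
$n+1$ with $\eta(e_1,e_n)\ne0$. In that case $\eta+\psi_{n+q-1}$ is a symplectic form. Such
cocycles $\eta$ are exactly those that define central extensions of type $q$ and length $n+1$.
\end{proof}

\begin{theorem}\label{sympl}
Let $q\ge3$, and let $n\equiv q\pmod2$ be sufficiently large. Up to isomorphism, the symplectic
Lie algebras of type $q$ and length $n$ are
$$\m_0^q(n)\quad\text{if $q$ is even};\qquad
\m_0^q(n),\ \ \m_q(n),\ \ \m^q_{0,1}(n)\quad\text{if $q$ is odd}.$$
\end{theorem}

\begin{proof}
We go through the table of Theorem \ref{main}. By Lemma \ref{Cv}, condition $(C_{n+q-1})$ fails
for $W^q(n)$, for $\m_q(n)$ with even $q$, and for $\m^q_{0,s}$ with $s\ge2$. By Proposition
\ref{rigid}, $\m_q(n;\varepsilon)$ has no extension of length $n+1$.

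Condition $(C_{n+q-1})$ holds for $\m_q(n)$ with odd $q$. It also holds for $\m_0^q(n)$ and
$\m^q_{0,1}(n)$, whose constants of weight less than $n$ vanish. The last algebra exists only
for odd $n$, that is, for odd $q$. These three algebras are quotients of $\m_q(n+1)$,
$\m_0^q(n+1)$ and $\m^q_{0,2}(n+1)$ respectively, so Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}
The algebras of Theorem \ref{sympl} have rational structure constants. By Malcev's theorem
\cite{Mal} the corresponding real Lie groups have lattices, and so they give symplectic
nilmanifolds. The algebras $\m_q(n)$ have abelian commutant. For odd $q$ they should be added to
the description of such symplectic algebras in Section 7 of the 2002 preprint version of \cite{Mi1}.
\end{remark}

\section{The class $B_q$}

A filiform Lie algebra has rank one if its maximal torus of derivations is one-dimensional.
The positively graded filiform algebras of rank one fall into classes $A_q$ and $B_q$, $q\ge2$;
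see \cite[Section 4]{Ni} and the references there. The class $A_q$ consists of the algebras of
type $q$ other than $\m_0^q(n)$. The class $B_q$ consists of the one-dimensional central
extensions of algebras from $A_q$ of length $n$, with $n+q$ odd, by the cocycle $\psi_{n+q}$.
Y.~Nikolayevsky \cite{Ni} deduced from \cite{Mi1} that the class $B_2$ is finite. Theorem
\ref{main} gives the answer in large dimensions for all $q$.

\begin{corollary}
Let $q\ge2$. In every sufficiently large even dimension the class $B_q$ is empty if $q$ is even.
If $q$ is odd, it consists of exactly one algebra, the extension of $\m_q(n)$ by $\psi_{n+q}$.
\end{corollary}

\begin{proof}
We need the algebras of Theorem \ref{main}, other than $\m_0^q(n)$, that satisfy $(C_{n+q})$.
The algebras $\m_q(n;\varepsilon)$ do not occur, since $n+q$ is odd. By Lemma \ref{Cv} the
condition fails for $W^q(n)$ and for all $\m^q_{0,s}$, and it holds for $\m_q(n)$ exactly when
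$q$ is odd.
\end{proof}

\end{document}
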